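\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Small exponents for the diameter of the symmetric group]{Small exponents for the diameter of Cayley graphs of the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

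\begin{abstract}
Let $S$ generate $\Sym(n)$ or $\Alt(n)$. We prove that if $S$ contains a non-identity permutation fixing any given positive proportion of the points, or even just $n/\log\log n$ points, then the Cayley graph has diameter at most $n^{4+o(1)}$. If the proportion exceeds $2/3$, then the diameter is at most $n^{3+o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be $\Sym(n)$ or $\Alt(n)$, and let $S$ generate $G$. The diameter of the Cayley graph $\Gamma(G,S)$ is the least $R$ such that every element of $G$ is a product of at most $R$ elements of $S\cup S^{-1}$. We write $\fix(g)$ for the set of points fixed by a permutation $g$, and $\supp(g)$ for the set of points that it moves.

Babai's conjecture \cite{bs92} predicts that this diameter is polynomial in $n$. Helfgott and Seress \cite{hs} obtained a quasipolynomial bound. Recently Buci\'c, He and Ku\v{c}er\'ak \cite{bhk} proved that there is an absolute constant $c$ such that every connected Cayley graph of $\Alt(n)$ has diameter at most $n^c$. What remains is to find the exponent, and here the expected answer is the following (see \cite[Section 1]{emst}).

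\begin{conj}\label{conj}
For every generating set $S$ we have $\diam(\Gamma(G,S))\le n^{2+o(1)}$.
\end{conj}

This would be best possible, since $S=\{(1,2),(1,2,\dots,n)\}$ gives diameter of order $n^2$. It holds for almost all pairs of generators \cite{hsz}. Explicit exponents are also known when some generator has many fixed points.

\begin{thm}[\cite{bbs,bghhss}]\label{old}
Suppose that $S$ contains an element $a\ne1$ with $|\supp(a)|\le Cn$. If $C<1/3$, then $\diam(\Gamma(G,S))=O_C(n^8)$. If $C=0.63$, then $\diam(\Gamma(G,S))=O(n^{78})$.
\end{thm}

The first statement is due to Babai, Beals and Seress. The second is due to Bamberg, Gill, Hayes, Helfgott, Seress and Spiga, who remark that $78$ can be lowered to $66$. Our main theorem covers every $C<1$ and brings the exponent down to $4+o(1)$. Let $\Delta_2$ be the diameter of the Schreier graph of $S$ on ordered pairs of distinct points, so that $\Delta_2<n^2$.

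\begin{thm}\label{main1}
Suppose that $S$ contains an element $a\ne 1$ with $|\fix(a)|\ge n/\log\log n$. Then
\[
\diam(\Gamma(G,S))\le n^{2+o(1)}\Delta_2\le n^{4+o(1)}.
\]
\end{thm}

In the range treated in \cite{bbs} we save a further factor of $n$.

\begin{thm}\label{main2}
Fix $C<1/3$, and suppose that $S$ contains an element $a\ne1$ with $|\supp(a)|\le Cn$. Then
\[
\diam(\Gamma(G,S))\le n^{3+o(1)}.
\]
\end{thm}

In both theorems the term $o(1)$ is uniform in $S$. The proofs use no earlier diameter bound, and they do not depend on the classification of finite simple groups. Since polynomial bounds follow from \cite{bhk}, the new content lies in the exponents. We know the theorem of \cite{bhk} through its statement in \cite[Theorem A.17]{sep}, where $c$ is not specified, and we have not examined what value its proof would give.

The directed Cayley graph $\vec\Gamma(G,S)$ has diameter $O(\diam(\Gamma(G,S))(\log|G|)^2)$ by \cite[Corollary 2.3]{babai06}. This gives the following.

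\begin{cor}
We have $\diam(\vec\Gamma(G,S))\le n^{6+o(1)}$ under the hypothesis of Theorem~\ref{main1}, and $\diam(\vec\Gamma(G,S))\le n^{5+o(1)}$ under that of Theorem~\ref{main2}.
\end{cor}

\subsection{The main ideas}
We follow \cite{bbs} in shrinking a support by commutators until a $3$-cycle appears, and in using short random words that act almost uniformly on tuples of bounded length. In \cite{bghhss} the commutator is replaced by a better word, which also stops working at a threshold below $1$. We do not look for a fixed word. Instead we use three observations.

\begin{enumerate}
\item A generator with many fixed points makes $k$-transitivity almost as cheap as $2$-transitivity, for each fixed $k$.
\item Passing from transitivity to a nearly uniform distribution is expensive only when the balls of the Cayley graph grow quickly.
\item Either the logarithm of the size of a ball grows almost linearly with the radius, or the fixed sets of short conjugates of $a$ fall into few clusters. In the second case the pigeonhole principle gives an element that almost preserves one fixed set and almost fixes another pointwise. A commutator then has more fixed points than $a$.
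\end{enumerate}

The first two observations suffice for Theorem~\ref{main2}. In the third we obtain growth from a stabiliser chain, as in \cite{babai82,pyber,hs}. The deduction of many conjugates from a small centraliser in Lemma~\ref{class} is the ``creation'' idea of \cite{hs}. Lemma~\ref{determine} plays the part of Babai's splitting lemma \cite{babai82}, and the counting of traces on a random set in Lemma~\ref{packing} goes back to Dudley \cite{dudley}.

Section~\ref{basic} fixes notation and establishes (1) and (2). Section~\ref{machine} is devoted to (3). Both theorems are proved in Section~\ref{proofs}, and Section~\ref{closing} describes what separates them from Conjecture~\ref{conj}.

\section{Basic concepts}\label{basic}

Throughout, $n$ is large, logarithms are natural, and
\[
\ell=\log n,\qquad \lambda=\log\ell,\qquad \mu=\log\lambda .
\]

\subsection{Permutation groups}
Permutations act on the right on $\Omega=\{1,\dots,n\}$, and $b^g=g^{-1}bg$. The \emph{density} of $X\subseteq\Omega$ is $|X|/n$. The set of $k$-tuples of distinct points is $\Omega_{(k)}$, and its size is $n_{(k)}$. We use two standard facts about commutators. First,
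\begin{equation}\label{comm}
|\supp([v,w])|\le 3\,|\supp(v)\cap\supp(w)|.
\end{equation}
Second, $[v,w]$ is a $3$-cycle if the two supports share exactly one point.

Let $B(R)$ be the set of elements of word length at most $R$, and put $V(R)=\log|B(R)|$. Let $\Delta_k$ be the least $R$ such that any member of $\Omega_{(k)}$ can be taken to any other by an element of $B(R)$. Thus $\Delta_1<n$ and $\Delta_1\le\Delta_2<n^2$.

\begin{lemma}\label{trans}
Suppose that $S$ contains $a\ne1$ with $|\fix(a)|\ge n/\lambda$. For each fixed $k\ge2$ we have $\Delta_{k+1}=O_k(\ell\lambda^{2k}\Delta_k)$. In particular $\Delta_k\le n^{o(1)}\Delta_2$ for each fixed $k$.
\end{lemma}

\begin{proof}
Put $A=B(\Delta_k)$, $\beta=(2\lambda)^{-k}$ and $\eta=\beta/32$. Consider the connected graph on $\Omega_{(k+1)}$ in which $X$ is joined to $X^g$ for each $g\in A$. We show that every ball of a suitable radius $O_k(\ell/\beta)$ contains a proportion at least $\beta/16$ of the vertices. Placing disjoint balls along a geodesic then bounds the diameter of this graph by $O_k(\ell/\beta^2)$, as required.

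Fix a centre, let $\cD_j$ be the ball of radius $j$, and put $q_j=|\cD_j|/n_{(k)}\le n$. We may assume that none of the balls considered below is the whole graph. Every ball of radius $1$ has at least $n_{(k)}$ vertices, so $q_j\ge\lfloor j/3\rfloor$. Hence there is $j=O_k(\ell/\beta)$ with
\[
q:=q_{j-1}\ge 8k/\eta\qquad\text{and}\qquad q_{j+3}\le(1+\eta)q .
\]
Let $T=(t_1,\dots,t_k)$ be uniform in $\Omega_{(k)}$, and put $D_i=\{z:(T,z)\in\cD_i\}$. Elements of $A$ map $\cD_i$ into $\cD_{i+1}$, so $k$-transitivity gives $|D_i|\le q_{i+1}$ for every $T$. In the same way, moving a given point or pair to every other one and averaging, we find for distinct $y,z$ and for $1\le e\le k$ that
\begin{equation}\label{design}
\Prob(z\in D_i)\ge\frac{q_{i-1}}n,\qquad
\Prob(y,z\in D_i)\le\Bigl(\frac{q_{i+2}}n\Bigr)^2,\qquad
\Prob(z\in D_i,\ t_e=y)\le\frac{q_{i+1}}{n(n-1)}.
\end{equation}

Let $\sigma=|\supp(a)|$, $m=q\sigma/n$ and $Y=|D_j\cap\supp(a)|$, so that $\E Y\ge m$. Let $I$ be the indicator of the event that $a$ fixes $t_1,\dots,t_k$, so that $\E I\ge\beta$. We claim that
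\begin{equation}\label{YI}
\E(YI)\ge\beta m/4 .
\end{equation}
Suppose first that $m\ge1/\eta$. By \eqref{design} we have $\E Y(Y-1)\le(1+\eta)^2m^2$, so $\Var Y\le4\eta(\E Y)^2$. Chebyshev's inequality gives $\Prob(Y<m/2)\le\beta/2$, and \eqref{YI} follows. If $m<1/\eta$, then $\sigma/n<1/(8k)$. The last part of \eqref{design} gives $\E(Y(1-I))\le 2kq(\sigma/n)^2\le m/4$, and \eqref{YI} follows again.

If $I=1$ and $z\in D_j$, then both $z$ and $z^a$ lie in $D_{j+1}$. Therefore
\[
\E(YI)\le\sigma(q_{j+3}/n)^2\le 4mq/n .
\]
Together with \eqref{YI} this gives $q\ge\beta n/16$.
\end{proof}

\subsection{Walks on graphs}
Call a random permutation $r$ \emph{$k$-uniform} if
\[
|\,n_{(k)}\Prob(X^r=Y)-1\,|\le n^{-2}\qquad\text{for all }X,Y\in\Omega_{(k)} .
\]
Then $r^{-1}$ is $k$-uniform too, and $r$ is $k'$-uniform for all $k'\le k$.

\begin{lemma}\label{mix}
For each fixed $k$ there is $R\ge\Delta_k$ such that $B(R)$ supports a $k$-uniform random element and $R=O_k(\ell\,\Delta_kV(R))$.
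\end{lemma}

\begin{proof}
Put $A=B(\Delta_k)$, and let $j\ge0$ be least with $|A^{j+1}|\le2|A^j|$. Then $j\ge1$ and $|A^j|\ge2^j$. Let $u$ be uniform in $A^{j+1}$. For $g\in A$, both $A^{j+1}$ and $gA^{j+1}$ contain $A^j$, so the laws of $u$ and $gu$ are at total variation distance at most $1/2$. The same therefore holds for the laws of $X^u$ and $Y^u$, for any $X,Y\in\Omega_{(k)}$. Thus each step of the walk $X\mapsto X^u$ at least halves the total variation distance from the uniform distribution. Take the product of $N=\lceil(k+2)\log_2n\rceil$ independent copies of $u$, and put $R=N(j+1)\Delta_k$. The bound on $R$ follows from $V(R)\ge j\log2$.
\end{proof}

\begin{lemma}\label{moments}
Let $r$ be $4$-uniform, let $b\in\Sym(\Omega)$, and let $X,Z\subseteq\Omega$.
\begin{itemize}
\item[(i)] For distinct $x,y,x',y'$ we have $\Prob(x^{b^r}=y)\le(1+o(1))/n$ and $\Prob(x^{b^r}=y,\ x'^{\,b^r}=y')=O(n^{-2})$.
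\item[(ii)] With probability $1-O(n^{-1/3})$, the size of $X^r\cap Z$ is within $n^{2/3}$ of $|X||Z|/n$.
\item[(iii)] With probability $1-O(n^{-1/3})$, the number of $x\in\supp(b^r)$ with $x,x^{b^r}\in Z$ is within $n^{2/3}$ of $|\supp(b)|\,(|Z|/n)^2$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $x^{b^r}=y$ exactly when $(z,z^b)^r=(x,y)$ for some $z\in\supp(b)$, and this gives (i). Each count in (ii) and (iii) is a sum of at most $n$ indicators, each depending on the images of at most two points. Each indicator shares a point with $O(1)$ others, and indicators sharing no point have covariance $O(1/n)$. So the variance is $O(n)$. The mean is within $O(1)$ of the stated value, and Chebyshev's inequality applies.
\end{proof}

\subsection{Samples and entropy}
A \emph{sample of rate $p$} is a random subset of $\Omega$ containing each point independently with probability $p$. We write $\Ent$ for Shannon entropy, and $g|_P$ for the restriction of the map $g$ to $P$.

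\begin{lemma}\label{entropy}
Let $g$ be a random permutation, and let $P$ be an independent sample of rate $p>0$.
\begin{itemize}
\item[(i)] There is $w:\Omega\to[0,\ell]$ such that $\Ent(g|_{P\cap D}\mid P)\ge p\sum_{x\in D}w(x)$ for all $D\subseteq\Omega$, with equality for $D=\Omega$.
\item[(ii)] For $M>1$ there are sets $\cL(x)$, $x\in\Omega$, of size at most $M$ and determined by $(P,g|_P)$, such that for an independent uniform point $x$,
\[
\Prob(x^g\notin\cL(x))\le\frac{\Ent(g)}{pn\log M}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Put $P_x=\{y\in P:y<x\}$ and $w(x)=\Ent(x^g\mid P_x,\,g|_{P_x})$. Part (i) follows from the chain rule, because the event $x\in P$ is independent of $P_x$ and conditioning does not increase entropy. In particular $\sum_x\Ent(x^g\mid P,\,g|_P)\le\Ent(g)/p$. For (ii), let $\cL(x)$ consist of the values of $x^g$ with conditional probability at least $1/M$ given $(P,g|_P)$. Now apply Markov's inequality to minus the logarithm of the conditional probability of the true value.
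\end{proof}

\section{Primary machinery}\label{machine}

In this section we show that slow growth leads to an element with more fixed points. Fix $0<\theta<1/2$, and let $n$ be large in terms of $\theta$. Put $J=\lceil\exp\sqrt\lambda\,\rceil$, so that
\[
\exp(\mu^{O(1)})\le J^{o(1)}\qquad\text{and}\qquad J=\ell^{o(1)} .
\]
Let $k_0\ge4$ be the absolute constant chosen in Lemma~\ref{class}. Let $R\ge\Delta_{k_0}$ be such that $B(R)$ supports a $4$-uniform random element. We call an independent copy of this element a \emph{mixer}. Let $a\in B(R)$ be a non-identity element with $|\fix(a)|=\eps n$, where $\eps\ge1/\lambda$, and write $V=V(R)$. Throughout the section we assume:
\begin{itemize}
\item[(A)] every non-identity element of $B(\ell R)$ moves at least $n/4$ points;
\item[(B)] $V(LR)\le L^{1-\theta}V$ whenever $J\le L\le\ell$.
\end{itemize}
In particular $\eps\le3/4$. All estimates are uniform in $S$, $R$ and $a$.

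We begin by showing that words in very few conjugates of $a$ can spread a point widely. If $W$ is a list of permutations, call $(x,v)\in\Omega\times W$ a \emph{collision} if $x^v=x^{v'}$ for some other entry $v'$ of the list.

\begin{lemma}\label{words}
Let $1\le m\le\log_2n$ and $1\le j\le\ell$ be integers. There is a list $W$ of $2^m$ elements of $B(10jmR)$ such that:
\begin{itemize}
\item[(i)] $W$ lies in a group generated by $O(j\log 2m)$ conjugates of $a$ by elements of $B(2R)$;
\item[(ii)] the set of common fixed points of $W$ has density at least $\eps^{O(j\log2m)}-n^{-1/4}$;
\item[(iii)] the proportion of collisions is at most $2m\eps^j+O(2^m/n)+n^{-1/4}$.
\end{itemize}
\end{lemma}

\begin{proof}
For a permutation $b$ and a mixer $r$, the fixed points of $ba^r$ are the points of $\fix(b)\cap\fix(a)^r$ together with, by Lemma~\ref{moments}(i), an expected $O(1)$ others. Applying Lemma~\ref{moments}(ii) repeatedly, we obtain a product $b$ of $j$ conjugates of $a$ by elements of $B(R)$ whose fixed set has density $\phi=\eps^j+O(jn^{-1/3})$.

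Put $W_1=(1,b)$. For $i\ge2$ put
\[
W_i=W_{i'}\,b_i\,W_{i''},\qquad i'=\lfloor i/2\rfloor,\quad i''=\lceil i/2\rceil,
\]
where $b_i=b^{r_i}$ and the $r_i\in B(R)$ will be chosen in increasing order of $i$. The list $W=W_m$ involves $O(\log2m)$ indices $i$, and its entries are products of fewer than $2m$ conjugates of $b$. This gives (i) and the bound on lengths.

Let $\gamma_i$ be the proportion of collisions for $W_i$, so that $\gamma_1=\phi$. Suppose that $x$ has the same image under two entries $v_1b_iv_2$ and $v_1'b_iv_2'$. Put $y=x^{v_1}$ and $y'=x^{v_1'}$. If $y=y'$, then $(x,v_1)$ is a collision for $W_{i'}$ or $(y^{b_i},v_2)$ is a collision for $W_{i''}$. The proportion of triples $(x,v_1,v_2)$ for which $b_i$ fixes $y$ is $\phi$.

In the remaining case $y\ne y'$, and $b_i$ maps $(y,y')$ to $(z,z^\pi)$ for some $z\ne y$, where $\pi=v_2v_2'^{-1}$. Necessarily $z^\pi\ne z$, so the four points are distinct for all but at most three possible values of $z$. If $r_i$ is a mixer, Lemma~\ref{moments}(i) shows that this case has probability $O(1/n)$ for each choice of $x,v_1,v_2,v_1',v_2'$. Hence, with probability at least $1/2$,
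\[
\gamma_i\le\gamma_{i'}+\gamma_{i''}+\phi+O(2^i/n).
\]
Choose $r_i$ so that this holds, and so that the estimate of Lemma~\ref{moments}(ii) holds with $X=\fix(b)$ and with $Z$ the common fixed set of $b$ and its conjugates chosen so far. This gives (ii). Solving the recursion gives $\gamma_m\le(2m-1)\phi+O(2^m/n)$, and hence (iii).
\end{proof}

Let $\cC=\{a^g:g\in B(3R)\}\subseteq B(7R)$ and $h=\log|\cC|$.

\begin{lemma}\label{class}
There are an absolute constant $c_0$ and conjugates $a_1,\dots,a_s$ of $a$ by elements of $B(2R)$, with $s=O(\lambda^2)$, such that for each $g\in G$ at most $n^{c_0}$ elements of $B(14R)$ commute with all of $a_1^g,\dots,a_s^g$. If $k_0=10c_0$, then
\[
h\ge4c_0\ell\qquad\text{and}\qquad V\le(s+1)h .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{words} with $j=\lceil10\lambda\rceil$, and with $2^m$ of order $n$ but small enough that the proportion of collisions is at most $1/50$. Let $a_1,\dots,a_s$ be the conjugates in part (i). For at least $0.9n$ points $x$, at least half of the pairs $(x,v)$ are not collisions. Such points lie in orbits of $\langle a_1,\dots,a_s\rangle$ of size at least $2^{m-1}$. So there is an absolute integer constant $c_0$, independent of $k_0$, such that at most $c_0$ orbits cover at least $0.9n$ points. The same is true of every conjugate of this group.

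A centralising element is determined on these orbits by the images of at most $c_0$ points. By (A), two elements of $B(14R)$ that agree on $0.9n$ points are equal. This proves the first assertion. It follows that the map $g\mapsto(a_1^g,\dots,a_s^g)$ from $B(R)$ to $s$-tuples from $\cC$ has fibres of size at most $n^{c_0}$. Thus $V\le sh+c_0\ell$.

Finally, there are $5c_0$ disjoint pairs $\{z,z^a\}$ with $z\in\supp(a)$. As $R\ge\Delta_{10c_0}$, members of $\cC$ take $5c_0$ given points to any $5c_0$ distinct other points. Hence $|\cC|\ge n^{4c_0}$.
\end{proof}

Put
\[
p=\frac{V}{J^2n}.
\]
For the next two lemmas we suppose that $p\le1$. The first says that a sample of rate $p$ is enough to identify a short word.

\begin{lemma}\label{determine}
Let $u$ be uniform in a non-empty set $U\subseteq B(7R)$, and let $P$ be an independent sample of rate $p$. With probability at least $1/2$, no other element of $U$ agrees with $u$ on $P$. Consequently $\Ent(u|_P\mid P)\ge\frac12\log|U|$.
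\end{lemma}

\begin{proof}
Suppose that the first assertion fails. Let $t=\lfloor\ell^{1/4}\rfloor$. Take, all independently, copies $u_1,\dots,u_t$ of $u$, mixers $r_1,\dots,r_t$ and a uniform point $z_0$. Put
\[
g_i=r_1u_1\cdots r_iu_i,\qquad z_i=z_0^{g_i},\qquad y_i=z_{i-1}^{r_i}.
\]
By (B), the entropies of the $g_i$ and the $u_i$ are at most $V(8tR)\le8t^{1-\theta}J^2pn$.

Take further independent samples $P_1,\dots,P_{t-1},P'_1,\dots,P'_t$ of rate $p/(2t)$, and $P_t$ of rate $p/2$. Put
\[
Q_i=P_i'\cup(P_i\cup\dots\cup P_t)^{g_{i-1}r_i}.
\]
By the \emph{data} we mean $z_0$, the mixers, the samples $P_i$ and $P_i'$, and the restrictions $u_i|_{Q_i}$. The data determine each $g_i|_{P_i}$. We obtain a contradiction by estimating in two ways how well they predict the \emph{trajectory} $(z_1,\dots,z_t)$.

\emph{The trajectory usually lies in a short list.}
Use Lemma~\ref{entropy}(ii) to obtain sets $\cL_i(x)$ from $(g_i,P_i)$ and sets $\cL_i'(x)$ from $(u_i,P_i')$. Take $M=e^{t/100}$ for $\cL_t$, and $M=n^{1/3}$ in all other cases. Put $\cL_0(x)=\{x\}$. Outside an event of probability
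\[
O(t^3J^2/\ell)+O(J^2/t^\theta)=o(1),
\]
we have $z_i\in\cL_i(z_0)$ and $z_i\in\cL_i'(y_i)$ for every $i$.

Call $z$ a \emph{predecessor} of $z_i$ if $z\in\cL_{i-1}(z_0)$ and $z_i\in\cL'_i(z^{r_i})$. Condition on $z_0$, $g_{i-1}$, $\cL_{i-1}$, $u_i$ and $\cL_i'$, which are jointly independent of $r_i$. A given $z\ne z_{i-1}$ can be a predecessor only if $(z_{i-1},z)^{r_i}$ is one of the at most $n^{4/3}$ pairs $(y,y')$ with $y^{u_i}\in\cL_i'(y')$. There are at most $n^{1/3}$ candidates $z$, so a predecessor other than $z_{i-1}$ exists with probability $O(n^{-1/3})$.

Thus, with probability $1-o(1)$, the trajectory can be recovered from $z_t\in\cL_t(z_0)$ by repeatedly taking the unique predecessor. It then belongs to a list of at most $e^{t/100}$ sequences determined by the data.

\emph{The trajectory often has small conditional probability.}
Each $Q_i$ is determined by the mixers, the samples and the restrictions $u_e|_{Q_e}$ with $e<i$. So, given the data, the $u_i$ are independent and uniform in the sets
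\[
U_i=\{v\in U:v|_{Q_i}=u_i|_{Q_i}\}.
\]
The conditional probability of the observed trajectory is therefore $\pi_1\cdots\pi_t$, where $\pi_i$ is the proportion of $U_i$ that agrees with $u_i$ at $y_i$.

For each $i$, the variables $u_i$, $Q_i$ and $y_i$ are independent, $y_i$ is uniform, and $Q_i$ is a sample of rate at most $p$. By our supposition, $|U_i|\ge2$ with probability at least $1/2$. In that case at least half of the members of $U_i$ differ from $u_i$, and by (A) each of these differs from it on at least $n/4$ points. Hence $\E(1-\pi_i)\ge1/16$. As $\sum_i(1-\pi_i)\le t$, this sum is at least $t/32$ with probability at least $1/32$, and then $\pi_1\cdots\pi_t\le e^{-t/32}$.

So, with probability at least $1/32-o(1)$, the trajectory is in the list and has conditional probability at most $e^{-t/32}$. But this event has probability at most $e^{t/100}e^{-t/32}=o(1)$, a contradiction.
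\end{proof}

We now introduce a way of recording where a pointwise stabiliser acts with large entropy. For $X,T\subseteq\Omega$, let $N_\rho(X\mid T)$ be the number of distinct restrictions to $X$ of those elements of $B(\rho R)$ that fix $T$ pointwise. For any sets $X_1,\dots,X_J$ we have
\begin{equation}\label{chain}
V(J\rho R)\ge\sum_{i=1}^J\log N_\rho(X_i\mid X_1\cup\dots\cup X_{i-1}).
\end{equation}
Indeed, let $v_i$ run over representatives of the restrictions counted in the $i$th term. The restriction of $v_J\cdots v_1$ to $X_1$ determines $v_1$. After cancelling $v_1$, the restriction to $X_2$ determines $v_2$, and so on.

Call $w:\Omega\to[0,\infty)$ a \emph{$(T,\rho)$-weight} if, for a sample $P$ of rate $p$,
\[
\E\log N_\rho(P\cap D\mid T)\ge p\sum_{x\in D}w(x)\qquad\text{for every }D\subseteq\Omega .
\]
A weight remains a weight if we decrease $w$, shrink $T$ or increase $\rho$. An average of $(T,\rho)$-weights is a $(T,\rho)$-weight. Since the law of $P$ is invariant under permutations, a $(T,\rho)$-weight $w$ can also be moved in two ways.
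\begin{itemize}
\item[(W1)] If $v\in B(\rho'R)$ fixes $T$ pointwise, then $x\mapsto w(x^v)$ is a $(T,\rho+\rho')$-weight. To see this, multiply the elements being counted by $v$ on the left.
\item[(W2)] If $g\in B(R)$, then $x\mapsto w(x^{g^{-1}})$ is a $(T^g,\rho+2)$-weight. To see this, conjugate them by $g$.
\end{itemize}
The \emph{trace} of a permutation $b$ on a set $Q$ will mean the set $\fix(b)\cap Q$.

\begin{lemma}\label{weights}
There are numbers $\alpha\ge J^{-o(1)}$ and $\omega\ge J^{-o(1)}V/(pn)$, a random variable $\xi$, a set $E=E(\xi)\subseteq\Omega$, and for each $Q\subseteq\Omega$ a $(Q\cap E,\lambda^2)$-weight $w=w_{\xi,Q}$, with the following property. If $Q$ is a sample of rate at most $Jp$, independent of $\xi$, then for all distinct $x,y\in\Omega$,
\[
\Prob\bigl(x\in E\text{ and }w(x)+w(y)\ge\omega\bigr)\ge\alpha .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{words} with $m=\lceil2\log_2\ell\rceil$, and with $j=O(\mu)$ large enough that the proportion of collisions is at most $\eps/10^4$. The common fixed set $F$ of the resulting list $W$ has density $\phi\ge\exp(-O(\mu^3))$. Since $1.21\eps<0.91$, there is a positive integer $d=O(\mu^3)$ with $400(1.21\eps)^d\le\eps\phi$. Put
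\[
\alpha_0=\tfrac12\eps^{d+1}\phi,\qquad \zeta=10(1.1\eps)^d,\qquad
\omega_0=\frac{h}{4pn},\qquad \alpha=\frac{\alpha_0}4,\qquad \omega=\frac{\omega_0}{4d}.
\]
Then $\zeta^2\le\alpha_0/2$ and $\alpha\ge\exp(-O(\mu^4))\ge J^{-o(1)}$. Lemma~\ref{class} shows that $\omega$ has the required size and that $\omega_0\ge1$.

Let $\xi$ consist of a uniform element $b\in\cC$ and mixers $r,r_1,\dots,r_d,r'$. Put
\[
E'=\fix(b)\cap F^r\cap\bigcap_{i=1}^d\fix(a)^{r_i},\qquad E=(E')^{r'},\qquad Q'=Q^{(r')^{-1}}.
\]
When $Q$ is a sample, $Q'$ is a sample of the same rate and is independent of $\xi$. By Lemma~\ref{moments}(ii), the density of $E'$ is at least $\alpha_0$ with probability $1-o(1)$. We build the weight in four steps.

\emph{Step 1.} Let $U$ be the set of members of $\cC$ with the same trace on $Q'$ as $b$. They all fix $Q'\cap E'$ pointwise. There are at most $2^{|Q'|}$ traces, and $\E|Q'|\le V/J=o(h)$. So $|U|\ge e^{h/2}$ with probability $1-o(1)$. If this inequality fails we put $w=0$, and from now on we suppose that it holds. Lemmas~\ref{entropy}(i) and~\ref{determine} give a $(Q'\cap E',7)$-weight $w_0:\Omega\to[0,\ell]$ with $p\sum_xw_0(x)\ge h/4$. Scale it down so that its mean is exactly $\omega_0$.

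\emph{Step 2.} Put
\[
w_1(x)=2^{-m}\sum_{v\in W}w_0(x^{v^r}),\qquad Z_1=\{x:w_1(x)<\omega_0/4\}.
\]
For all $y$ outside a set of density $\eps/5000$, the set $Y=\{y^v:v\in W\}$ has size at least $2^{m-1}\ge\ell^2/2$. For such $y$,
\[
w_1(y^r)\ge\frac12\cdot\frac1{|Y|}\sum_{z\in Y}w_0(z^r).
\]
By $2$-uniformity, the average over $Y$ has mean $(1+o(1))\omega_0$ and variance $O(\ell\omega_0/|Y|+\omega_0^2/n)=O(\omega_0^2/\ell)$. Thus $\Prob(y^r\in Z_1)=O(1/\ell)$, and the expected density of $Z_1$ is at most $\eps/1000$. With probability at least $0.98$, its density is at most $\eps/20$. Suppose that this holds.

\emph{Step 3.} Put
\[
w_2(x)=\frac1d\sum_{i=1}^dw_1(x^{a^{r_i}}),\qquad Z=\{x:w_2(x)<\omega\}.
\]
If $x\in Z$, then $x^{a^{r_i}}\in Z_1$ for every $i$. For fixed $x$ these $d$ events are independent, and each has probability at most $(1+o(1))(\eps+\eps/20)\le1.1\eps$. So $Z$ has density at most $\zeta$ with probability at least $0.9$.

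\emph{Step 4.} Put $w(x)=w_2(x^{(r')^{-1}})$. The elements $v^r$ and $a^{r_i}$ fix $E'$ pointwise and have length $O(\lambda\mu R)$. By (W1) and (W2), $w$ is a $(Q\cap E,\lambda^2)$-weight, whether or not the density estimates hold.

With probability at least $3/4$, all the estimates above hold together, and this event is independent of $r'$. Conditionally on it, the probability that $x\in E$ and that $x,y$ do not both lie in $Z^{r'}$ is at least
\[
(1-o(1))\alpha_0-(1+o(1))\zeta^2\ge\alpha_0/3 .\qedhere
\]
\end{proof}

We now drop the assumption that $p\le1$, and show that the fixed sets of short words fall into few clusters. Put $\eta=\eps^2/60$.

\begin{lemma}\label{packing}
Let $\cF\subseteq B(21R)$, and suppose that $|\fix(b)\setminus\fix(b')|\ge\eta n$ for all distinct $b,b'\in\cF$. Then $|\cF|\le\exp(V/\sqrt J)$.
\end{lemma}

\begin{proof}
If $p>1$, then $|\cF|\le2^n\le\exp(V/J^2)$. So let $p\le1$, and suppose that $|\cF|>\exp(V/\sqrt J)$. Note that $V/\sqrt J\to\infty$, since $V\ge\ell$.

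Let $q=\lceil\alpha^{-1}\log(1000/\eta)\rceil\le J^{o(1)}$. For $1\le e\le q$ and $1\le i\le J$, take independent copies $\xi_e$ of $\xi$ and independent samples $P_{e,i}$ of rate $p$. Put
\[
E_e=E(\xi_e),\qquad Q_{e,i}=\bigcup_{i'<i}P_{e,i'},\qquad w_{e,i}=w_{\xi_e,Q_{e,i}},\qquad Q_i=\bigcup_eQ_{e,i}.
\]
Let $b$ be an independent uniform element of $\cF$, and put
\[
X_{e,i}=P_{e,i}\cap E_e\cap\fix(b),\qquad T_{e,i}=\bigcup_{i'<i}X_{e,i'}=Q_{e,i}\cap E_e\cap\fix(b).
\]

Fix $i$. For $b'\in\cF$, call a point $x\in\supp(b')$ \emph{covered} if for some $e$ we have
\[
x\in E_e\qquad\text{and}\qquad w_{e,i}(x)+w_{e,i}(x^{b'})\ge\omega .
\]
By Lemma~\ref{weights} and independence, a given point is uncovered with probability at most $(1-\alpha)^q\le\eta/1000$. Call $b'$ \emph{good} if at most $\eta n/2$ points of its support are uncovered. Each $b'$ is good with probability at least $0.99$.

Since $\E|Q_i|\le qV/J=o(V/\sqrt J)$, we have $2^{|Q_i|}\le|\cF|^{1/2}$ with probability $1-o(1)$. At most $2^{|Q_i|}$ good elements fail to share their trace on $Q_i$ with another good element. So, with probability at least $1/2$, some good $b'\ne b$ has the same trace on $Q_i$ as $b$.

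In that event $b'$ fixes every $T_{e,i}$ pointwise. By (W1), the function
\[
w'_e(x)=\tfrac12\bigl(w_{e,i}(x)+w_{e,i}(x^{b'})\bigr)
\]
is a $(T_{e,i},\rho)$-weight, where $\rho=\lambda^2+21$. At least $\eta n/2$ points of $\fix(b)\setminus\fix(b')$ are covered, so
\[
\sum_{e=1}^q\ \sum_{x\in E_e\cap\fix(b)}w_e'(x)\ge\frac{\omega\eta n}4 .
\]
None of these choices depends on $P_{1,i},\dots,P_{q,i}$. The definition of a weight therefore gives
\[
\E\sum_{e=1}^q\log N_\rho(X_{e,i}\mid T_{e,i})\ge\frac{p\,\omega\eta n}8\ge J^{-o(1)}V .
\]
Summing over $i$ and applying \eqref{chain} for each $e$, we obtain $qV(J\rho R)\ge J^{1-o(1)}V$. Since $q$ and $\rho$ are at most $J^{o(1)}$, this contradicts (B) with $L=J\rho$.
\end{proof}

We can now reach the goal of this section.

\begin{thm}\label{increment}
Under the assumptions of this section, $B(42R)$ contains a non-identity element with at least $(\eps+\eps^2/10)n$ fixed points.
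\end{thm}

\begin{proof}
Consider the sets of size $\eps n$ that occur as fixed sets of elements of $B(21R)$. On them, $|X\setminus X'|$ is a metric. Taking a maximal $\eta n$-separated family and using Lemma~\ref{packing}, we partition these sets into at most $\exp(V/\sqrt J)$ clusters, each of diameter at most $2\eta n$.

Let $a_1,\dots,a_s$ be as in Lemma~\ref{class}. By Lemma~\ref{moments}(iii) and averaging, we can choose $r\in B(R)$ so that, with $c_i=a_i^r\in\cC$, at least half of the elements $b\in\cC$ satisfy
\begin{equation}\label{position}
\bigl|\{x\in\supp(c_i):x,x^{c_i}\in\fix(b)\}\bigr|\ge\eps^2n/5\qquad\text{for all }i .
\end{equation}
Classify these $b$ by the clusters of the $s+1$ sets $\fix(b),\fix(c_1^b),\dots,\fix(c_s^b)$. Since $(s+1)V/\sqrt J=o(h)$, some class has at least $e^{h/2}>n^{c_0}$ members. By Lemma~\ref{class}, it contains elements $b,b'$ such that $v=bb'^{-1}$ fails to commute with some $c=c_i$.

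We count points $x$ with $x^{cv}=x^{vc}$. This equation holds if $c$ fixes both $x$ and $x^v$. Since $\fix(c)^b$ and $\fix(c)^{b'}$ lie in one cluster, there are at least $(\eps-2\eta)n$ such points. It also holds if $v$ fixes both $x$ and $x^c$. Since $v$ fixes all but at most $2\eta n$ points of $\fix(b)$, inequality \eqref{position} provides at least $(\eps^2/5-4\eta)n$ such points in $\supp(c)$.

The two sets of points are disjoint. So the non-identity element $cvc^{-1}v^{-1}\in B(42R)$ fixes at least $(\eps+\eps^2/5-6\eta)n=(\eps+\eps^2/10)n$ points.
\end{proof}

\section{Proofs of Theorems~\ref{main1} and~\ref{main2}}\label{proofs}

We first give an economical version of the commutator argument of \cite{bbs}. It needs uniformity only on single points, because transitivity alone is used to keep the commutators non-trivial.

\begin{lemma}\label{finish}
Fix $C<1/3$, and let $S$ satisfy the hypothesis of Theorem~\ref{main1}. If $B(R)$ contains $u\ne1$ with $|\supp(u)|\le Cn$, then
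\[
\diam(\Gamma(G,S))\le n^{1+o(1)}(R+\Delta_2+n\Delta_1).
\]
\end{lemma}

\begin{proof}
Fix an integer $j>72$ with $3(C+\sqrt{2/j})<1$. By Lemmas~\ref{trans} and~\ref{mix}, and since $\log|G|\le n\ell$, there is
\[
R_1\le n^{o(1)}(\Delta_2+n\Delta_1)
\]
such that $R_1\ge\Delta_{3j}$ and $B(R_1)$ supports a $1$-uniform element.

Suppose that $\sigma=|\supp(u)|\ge3j$. Let $w_1,\dots,w_j$ be conjugates of $u$ by independent $1$-uniform elements of $B(R_1)$, and let $f$ be the average of the indicator functions of their supports. Then $\E\sum_x(f(x)-\sigma/n)^2\le2\sigma/j$. Fix $w_1,\dots,w_j$ for which this sum is at most $2\sigma/j$.

Choose $2j$ distinct points $x_i\in\supp(w_i)$ and $y_i\in\fix(w_i)$. There are at least $\sigma/3\ge j$ disjoint pairs $\{z,z^u\}$ with $z\in\supp(u)$. So some conjugate $v$ of $u$ by an element of $B(R_1)$ satisfies $x_i^v=y_i$ for every $i$. This $v$ preserves none of the sets $\supp(w_i)$, and hence commutes with none of the $w_i$. By the Cauchy--Schwarz inequality,
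\[
\frac1j\sum_{i=1}^j|\supp(v)\cap\supp(w_i)|=\sum_{x\in\supp(v)}f(x)\le\Bigl(\frac\sigma n+\sqrt{\frac2j}\,\Bigr)\sigma .
\]
By \eqref{comm}, some $[v,w_i]$ is a non-identity element of $B(4R+8R_1)$ moving at most $3(\sigma/n+\sqrt{2/j})\sigma$ points.

Repeat this step until fewer than $3j$ points are moved. After $O_{C,j}(1)$ steps we have $\sigma/n\le\sqrt{2/j}$, and each later step multiplies $\sigma$ by at most $\sqrt{72/j}$. So the number of steps is
\[
N\le O_{C,j}(1)+\frac{2\ell}{\log(j/72)} .
\]
As $R_1\ge\Delta_{3j}$, the final element has a conjugate under $B(R_1)$ whose support meets its own in exactly one point. Their commutator is a $3$-cycle. Conjugating again, we obtain all $3$-cycles with length $O(4^N(R+R_1))$.

Each element of $G$ is a product of at most $n$ $3$-cycles and at most one member of $S$. Since $j$ can be taken arbitrarily large, the lemma follows.
\end{proof}

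\begin{proof}[Proof of Theorem~\ref{main2}]
Apply Lemma~\ref{finish} with $u=a$ and $R=1$, and use $\Delta_1<n$ and $\Delta_2<n^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Fix $0<\theta<1/2$. By Lemmas~\ref{trans} and~\ref{mix}, there is $R_0\ge\Delta_{k_0}$ such that $B(R_0)$ supports a $4$-uniform element and
\begin{equation}\label{start}
R_0\le n^{o(1)}\Delta_2V(R_0).
\end{equation}
Start with $R=R_0$ and the given element $a$. As long as (A) holds, make one of the following two moves.
\begin{itemize}
\item If (B) fails for some $L$, replace $R$ by $LR$. This multiplies $V(R)$ by at least $L^{1-\theta}$.
\item If (B) holds, replace $a$ by the element given by Theorem~\ref{increment}, and replace $R$ by $42R$.
\end{itemize}
Each move of the second kind increases $\eps$ by at least $1/(10\lambda^2)$. So there are at most $10\lambda^2$ of them, and together they multiply $R$ by $n^{o(1)}$. The quantity $V(R)$ never decreases and is at most $n\ell$. So the product of the numbers $L\ge J$ used in moves of the first kind is at most $(n\ell/V(R_0))^{1/(1-\theta)}$. The process therefore stops, and by \eqref{start} it stops with
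\[
R\le n^{o(1)}R_0\Bigl(\frac{n\ell}{V(R_0)}\Bigr)^{1/(1-\theta)}\le n^{1/(1-\theta)+o(1)}\Delta_2 .
\]
At that point (A) fails, so $B(\ell R)$ contains a non-identity element moving fewer than $n/4$ points. Lemma~\ref{finish} and the inequality $\Delta_1\le\Delta_2$ give
\[
\diam(\Gamma(G,S))\le n^{1+1/(1-\theta)+o(1)}\Delta_2 .
\]
As $\theta$ can be taken arbitrarily small, the theorem follows.
\end{proof}

\section{Improving Theorem~\ref{main1}}\label{closing}

We have not proved Conjecture~\ref{conj}, even for the generating sets considered here. The example following it satisfies the hypotheses of both of our theorems. So the best exponent lies between $2$ and $4$ in the setting of Theorem~\ref{main1}, and between $2$ and $3$ in that of Theorem~\ref{main2}. Theorem~\ref{main1} does give the conjectured bound when $\Delta_2=n^{o(1)}$.

The bound $n^{4+o(1)}$ is the product of three costs: $\Delta_2$ for transitivity, $n^{1+o(1)}$ for mixing and growth, and $n$ for assembling a permutation from $3$-cycles. The last two look wasteful in combination. The growth phase is long only if it ends with a large ball, yet Lemma~\ref{finish} makes no use of the size of that ball. If, for the final radius $R$, the factor $n^{1+o(1)}$ in that lemma could be replaced by $n^{1+o(1)}/V(R)$, the exponent would drop to $3+o(1)$. We have not been able to prove this.

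Fixed points are used essentially in Lemmas~\ref{trans} and~\ref{weights} and in Theorem~\ref{increment}. Our argument therefore gives no exponent for an arbitrary generating set.

\end{document}
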